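\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\udim}{\overline{\mathrm{dim}}}
\newcommand{\En}{\mathrm{En}}

\title[Furstenberg's theorem for pseudo-absolute values]{Furstenberg's density theorem for pseudo-absolute value sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J71, 11J86, 11B30, 37A44}
\keywords{Furstenberg's theorem, mixed Littlewood conjecture, additive energy, linear forms in logarithms}

\begin{document}

\begin{abstract}
Furstenberg proved that $\{a^kb^l\alpha\}$ is dense modulo one whenever $a$ and $b$ are multiplicatively independent and $\alpha$ is irrational. We show that no semigroup is needed for this. If $\{m_k\}$ and $\{n_l\}$ are any two multiplicatively independent divisibility chains with bounded ratios, then $\{m_kn_l\alpha\}$ is dense modulo one for every irrational $\alpha$. It follows that the inhomogeneous Mixed Littlewood Conjecture with two pseudo-absolute values of bounded ratios holds for every irrational number and every shift. The proof combines linear forms in logarithms with an estimate for additive energy.
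\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\|x\|$ for the distance from a real number $x$ to $\Z$. A \emph{pseudo-absolute value sequence} is a strictly increasing sequence of integers $\D=\{m_k\}_{k\ge0}$ in which $m_0=1$ and each term divides the next. For $n\in\N$ one sets $|n|_\D=1/m_k$, where $m_k$ is the largest term that divides $n$. The sequence has \emph{bounded ratios} if $m_{k+1}/m_k$ is bounded. De Mathan and Teuli\'e \cite{dMT} introduced these objects in their mixed version of Littlewood's problem, which asks whether $\inf_n n|n|_\D\|n\alpha\|=0$ for all real $\alpha$. For $\D=\{a^k\}$ Einsiedler and Kleinbock \cite{EK} showed that the exceptions form a set of Hausdorff dimension zero.

With a second sequence $\E=\{n_l\}_{l\ge0}$ the problem becomes that of proving
\begin{equation}\label{eqn:two}
\inf_{n\in\N}n|n|_\D|n|_\E\|n\alpha\|=0\quad\text{for all}\quad\alpha\in\R.
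\end{equation}
If $\D$ and $\E$ are the powers of two multiplicatively independent integers $a$ and $b$ then (\ref{eqn:two}) is a consequence of something much stronger. By Furstenberg's theorem \cite[Theorem IV.1]{Fur} the numbers $a^kb^l\alpha$ are dense modulo one for every irrational $\alpha$.

Harrap and Haynes \cite{HH} proved (\ref{eqn:two}) when $\D=\{a^k\}$, the terms of $\E$ are composed of finitely many primes not dividing $a$, and $\log n_l$ grows at most polynomially. They showed that the closure of $\{a^kn_l\alpha\}$ has positive dimension, and then applied a result from \cite{EFS}, based on Lindenstrauss's measure rigidity theorem, to find a well approximable number in it. This leaves open whether the analogue of Furstenberg's theorem is itself true.

There are many extensions of Furstenberg's theorem, for example those of Kra \cite{Kra}, of Bourgain, Lindenstrauss, Michel, and Venkatesh \cite{BLMV}, of Katz \cite{Katz}, and recently of Hochman \cite{Hoc3}. They rely on sets or measures that are invariant under an endomorphism. For general $\D$ and $\E$ no such invariance is available for $\{m_kn_l\alpha\}$. The other ingredient of Furstenberg's proof, that ratios of consecutive multipliers tend to $1$, can also fail, even when $\D=\{2^k\}$ and every ratio of $\E$ is $3$ or $5$ (cf.\ \cite{Kat}). Our main result is that the theorem holds nonetheless.

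By a \emph{quotient} of $\D$ we mean an integer $m_{k'}/m_k$ with $k\le k'$. We call $\D$ and $\E$ \emph{multiplicatively independent} if they have only finitely many quotients in common. For $\{a^k\}$ and $\{b^l\}$ this is the usual notion, and it is automatic if the terms of $\D$ are coprime to those of $\E$.

\begin{theorem}\label{thm:main}
Let $\D=\{m_k\}$ and $\E=\{n_l\}$ be multiplicatively independent pseudo-absolute value sequences with bounded ratios. Then for every irrational $\alpha$ the set
\[\{m_kn_l\alpha:k,l\ge0\}\]
is dense modulo one.
\end{theorem}

Nothing is assumed about the order in which the ratios occur. For instance the ratios of $\D$ may be an arbitrary sequence of $2$'s and $3$'s, and those of $\E$ an arbitrary sequence of $5$'s and $7$'s. Since the conclusion is density, we obtain (\ref{eqn:two}) together with its inhomogeneous form.

\begin{corollary}\label{cor:inhom}
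Let $\D$ and $\E$ be any pseudo-absolute value sequences with bounded ratios. Then for every irrational $\alpha$ and every $\xi\in\R$,
\[\liminf_{n\to\infty}n|n|_\D|n|_\E\|n\alpha-\xi\|=0.\]
\end{corollary}

Theorem \ref{thm:main} is a special case of the next result, in which the second set of multipliers only has to contain long chains whose ratios are bounded on average.

\begin{theorem}\label{thm:general}
Let $B\ge2$ be an integer and let $\D=\{m_k\}$ be a pseudo-absolute value sequence with $m_{k+1}/m_k\le B$ for all $k$. Let $A\subseteq\N$, and suppose that there is a constant $C$ such that, for arbitrarily large $L$, the set $A$ contains integers $t_0\mid t_1\mid\cdots\mid t_L$ for which
\begin{enumerate}
\item[(i)] $t_L/t_0$ has no prime factor greater than $B$,
\item[(ii)] none of the numbers $t_j/t_i$, $i<j$, is a quotient of $\D$, and
\item[(iii)] $t_L/t_0\le C^L$.
\end{enumerate}
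Then $\{m_kn\alpha:k\ge0,\ n\in A\}$ is dense modulo one for every irrational $\alpha$.
\end{theorem}

We record two further consequences. The first allows unbounded ratios. The second gives an exact criterion when one of the two sequences is geometric.

\begin{corollary}\label{cor:average}
Suppose that $\D$ has bounded ratios, that the terms of $\E$ are composed of finitely many primes, none of which divides a term of $\D$, and that $\liminf_{l}(\log n_l)/l<\infty$. Then $\{m_kn_l\alpha\}$ is dense modulo one for every irrational $\alpha$.
\end{corollary}

\begin{corollary}\label{cor:iff}
Let $a\ge2$ be an integer and suppose that $\E$ has bounded ratios. Then $\{a^kn_l\alpha\}$ is dense modulo one for every irrational $\alpha$ if and only if the integers $n_l$ represent infinitely many classes in $\Q^*/a^\Z$.
\end{corollary}

The proof uses no ergodic theory. Suppose that the set $Y$ in Theorem \ref{thm:general} is not dense. After shrinking $A$ its dimension lies strictly between $0$ and $1$, and we show that this forces $Y$ to have small additive energy. Now let $\sigma$ and $\sigma'$ be two multipliers whose ratio is close to $1$. If $\sigma z$ and $\sigma'z$ both lie in $Y$ then $(\sigma'-\sigma)z$ is a difference of two points of $Y$, and this difference depends on $z$ only at a much coarser scale. The energy bound shows that there are few such $z$. As a result we can shrink $A$ again, keeping the hypothesis of the theorem, and lower the dimension by a fixed amount. This cannot go on forever.

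The lower bound for the dimension (Lemma \ref{lem:lower}) is an adaptation of the argument of Harrap and Haynes. The growth of sumsets which underlies the energy bound (Lemmas \ref{lem:tree} and \ref{lem:energy}) is a simple case of a principle developed by Lindenstrauss, Meiri, and Peres \cite{LMP}, Bourgain \cite{Bou}, and Hochman \cite{Hoc1}. Energy bounds for regular sets were proved by Dyatlov and Zahl \cite{DZ}, and the idea of treating nearly equal dilations as translations appears in \cite{Hoc2}.

\section{Preliminaries for the proof of Theorem \ref{thm:general}}\label{sec:prelim}

In this section and the next $\D$, $B$, and the irrational number $\alpha$ are fixed. A positive integer is \emph{smooth} if it has no prime factor greater than $B$. A \emph{string of length $L$} is a sequence of positive integers $t_0\mid\cdots\mid t_L$ satisfying (i) and (ii) of Theorem \ref{thm:general}. Any subsequence of a string is a string. Since $1$ is a quotient of $\D$, each term of a string is at least twice the previous one. A set $A\subseteq\N$ is \emph{rich} if it satisfies the hypothesis of Theorem \ref{thm:general}.

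\subsection{Strings and linear forms in logarithms}

For a string $P=(p_0,\ldots,p_M)$ with $p_0=1$ we put
\[A_P=\{n\in\N:np_j\in A\text{ for }0\le j\le M\}\subseteq A.\]

\begin{lemma}\label{lem:pattern}
If $A$ is rich then there is a constant $C_A$ with the following property. For every $M\ge1$ there is a string $P$ of length $M$, with $p_0=1$ and $p_M\le C_A^M$, such that $A_P$ is rich.
\end{lemma}

\begin{proof}
Take a string in $A$ of length $L\ge2M$ with $t_L/t_0\le C^L$, and let $L'=\lfloor L/M\rfloor\ge L/2M$. The product of the numbers $t_{(i+1)M}/t_{iM}$, $0\le i<L'$, is at most $C^{2ML'}$. Hence at least half of them are at most $C^{4M}$. For each such $i$ we have $(t_{iM},\ldots,t_{(i+1)M})=t_{iM}P$, where $P$ is a string with $p_0=1$ and $p_M\le C^{4M}$.

The number $H$ of these strings $P$ does not depend on $L$. So there is one $P$ which, for arbitrarily large $L$, occurs for at least $L/(4HM)$ values of $i$. The corresponding integers $t_{iM}$ form a string in $A_P$ whose last term is at most $C^L$ times its first. Thus $A_P$ is rich, and we may take $C_A=C^4$.
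\end{proof}

We will need the following form of the theorem of Baker and W\"ustholz.

\begin{theorem}[\cite{BW}]\label{thm:BW}
Let $\pi_1,\ldots,\pi_s$ be the primes up to $B$. There is a constant $\kappa_0\ge1$, depending only on $B$, such that for all integers $e_1,\ldots,e_s$ which are not all zero,
\[|e_1\log\pi_1+\cdots+e_s\log\pi_s|\ge\big(3\max_r|e_r|\big)^{-\kappa_0}.\]
\end{theorem}

From now on $s$ is the number of primes up to $B$, and $\kappa=2\kappa_0$.

\begin{lemma}\label{lem:sep}
Let $C,\Lambda\ge2$ and let $M$ be sufficiently large in terms of $C$ and $\Lambda$. Suppose that $P$ is a string of length $M$ with $p_0=1$ and $p_M\le C^M$. Suppose also that, for some $X>0$ and some indices $k,k_0,\ldots,k_M$, all of the numbers $\sigma_j=p_jm_{k_j}/m_k$ lie in $[X,\Lambda X]$. Then
\[|\sigma_j-\sigma_i|\ge XM^{-\kappa}\quad\text{for all}\quad i\ne j.\]
\end{lemma}

\begin{proof}
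For $i<j$ we have $\sigma_j/\sigma_i=(p_j/p_i)w$, where $w=m_{k_j}/m_{k_i}$. This is not equal to $1$, because $p_j/p_i$ is not a quotient of $\D$. One of $w$ and $1/w$ is a smooth integer, and it is at most $\Lambda p_M$. Therefore $\sigma_j/\sigma_i=\prod\pi_r^{e_r}$ with $|e_r|\le\log_2(\Lambda p_M^2)\le M^2/3$. Theorem \ref{thm:BW} now gives
\[|\sigma_j-\sigma_i|\ge X|\log(\sigma_j/\sigma_i)|\ge XM^{-2\kappa_0}.\qedhere\]
\end{proof}

\subsection{Dimension}

We identify $\R/\Z$ with $[0,1)$. For $Y\subseteq\R/\Z$ and $q\in\N$ let
\[Y[q]=\big\{h\in\{0,\ldots,q-1\}:Y\cap[h/q,(h+1)/q)\ne\emptyset\big\}.\]
The upper box dimension of a non-empty set $Y$ is
\[\udim(Y)=\limsup_{q\to\infty}\frac{\log|Y[q]|}{\log q}.\]
The value is the same if $q$ is restricted to a geometric progression. When an integer base $b\ge2$ has been chosen, an \emph{interval of level $i$} is one of the intervals $[hb^{-i},(h+1)b^{-i})$.

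For non-empty $A\subseteq\N$ we write
\[Y(A)=\{m_kn\alpha:k\ge0,\ n\in A\}\subseteq\R/\Z\quad\text{and}\quad\delta(A)=\udim(Y(A)).\]
Directly from the definitions we have
\begin{equation}\label{eqn:pY}
p_jY(A_P)\subseteq Y(A)\quad\text{for}\quad0\le j\le M.
\end{equation}

The next lemma is our substitute for invariance. Different points of $Y(A)$ are mapped back into $Y(A)$ by different multipliers, but there are few multipliers of any given size. Let $Q(b)$ be the number of smooth integers up to $Bb$, so that $Q(b)\ll_B(\log b)^s$, and let $K=2(B+1)$.

\begin{lemma}\label{lem:decomp}
Let $b\ge2$ and $N\ge1$. Then $Y(A)$ is a union of at most $Q(b)^N$ sets $Z$, each of which has the following properties.
\begin{enumerate}
\item[(i)] There are indices $k=k_0\le\cdots\le k_N$ such that the integers $u_i=m_{k_i}/m_k$ satisfy $b^i\le u_i<Bb^i$ and $u_iZ\subseteq Y(A)$.
\item[(ii)] If $0\le i\le N$ and $r\ge0$, then an interval of level $i$ contains at most $K|Y(A)[b^r]|$ intervals of level $i+r$ which meet $Z$.
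\end{enumerate}
Consequently, for every $b\ge2$,
\begin{equation}\label{eqn:onescale}
\delta(A)\le\frac{\log\big(KQ(b)|Y(A)[b]|\big)}{\log b}.
\end{equation}
\end{lemma}

\begin{proof}
Given a point $y=m_kn\alpha$ with $n\in A$, let $k_i\ge k$ be the least index for which $u_i=m_{k_i}/m_k\ge b^i$. Then $u_0=1$, $u_i<Bb^i$, and $u_iy\in Y(A)$. Each $u_{i+1}/u_i$ is a smooth integer less than $Bb$, so at most $Q(b)^N$ sequences $(u_0,\ldots,u_N)$ arise. Grouping the points according to this sequence proves (i).

If $J$ has level $i$ then $u_iJ$ is a real interval of length less than $B$. The part of it which projects into $Y(A)$ is covered by $(B+1)|Y(A)[b^r]|$ intervals of length $b^{-r}$. After division by $u_i$ each of these meets at most two intervals of level $i+r$, and this proves (ii). Applying (ii) repeatedly with $r=1$ gives $|Y(A)[b^N]|\le(KQ(b)|Y(A)[b]|)^N$, which implies (\ref{eqn:onescale}).
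\end{proof}

\subsection{Sumsets and additive energy}

For a finite subset $V$ of an abelian group let $S_d(V)=V+\cdots+V$, with $d$ summands. The \emph{additive energy} of $V$ is
\[\En(V)=\#\{(v_1,v_2,v_3,v_4)\in V^4:v_1-v_2=v_3-v_4\}.\]
The Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality together give the following statement.

\begin{theorem}[{\cite[Sections 2.5 and 6.5]{TV}}]\label{thm:BSG}
There is an absolute constant $c_0\ge1$ with the following property. If $\Lambda\ge2$ and $\En(V)\ge|V|^3/\Lambda$, then there is a set $W\subseteq V$ such that $|W|\ge\Lambda^{-c_0}|V|$ and $|S_d(W)|\le\Lambda^{c_0d}|W|$ for all $d\ge1$.
\end{theorem}

Now fix $b\ge2$ and $N\ge1$, and put $\ell_i=b^{N-i}$. A \emph{block of level $i$} is a set $[h\ell_i,(h+1)\ell_i)\cap\Z$ with $h\in\Z$. A non-empty set $U\subseteq\{0,\ldots,b^N-1\}$ is \emph{uniform}, with branching numbers $R_1,\ldots,R_N$, if every block of level $i-1$ which meets $U$ contains exactly $R_i$ blocks of level $i$ which meet $U$. In that case $|U|=R_1\cdots R_N$.

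\begin{lemma}\label{lem:tree}\
\begin{enumerate}
\item[(i)] Every non-empty $W\subseteq\{0,\ldots,b^N-1\}$ has a uniform subset $U$ with $|U|\ge(2+2\log_2b)^{-N}|W|$.
\item[(ii)] Let $\gamma>0$. Suppose that $U$ is uniform, that $R_i\le b^{1-\gamma}$ for all $i$, and that $R_i\ge4$ for $g$ values of $i$. Then, with $d=2b^2$ and sums taken in $\Z$,
\[|S_d(U)|\ge10^{-N}b^{\gamma(g-1)}|U|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we treat $i=N,N-1,\ldots,1$ in turn. Sort the occupied blocks of level $i-1$ according to the range $[2^e,2^{e+1})$ containing their number of occupied blocks of level $i$. Keep the class which holds the most points, and in each of its blocks keep exactly $2^e$ occupied blocks of level $i$. At this stage all occupied blocks of level $i$ hold equally many points, so we retain a proportion at least $(2+2\log_2b)^{-1}$ of the set.

For (ii) let $R_i'=b$ if $i<N$ and $R_{i+1}\ge4$, and let $R_i'=R_i$ otherwise. We claim that for each $x=w_1+\cdots+w_d\in S_d(U)$ and each $1\le i\le N$ there are at least $R_i'/2$ points of $S_d(U)$ which are within $\ell_{i-1}$ of $x$ and at least $\ell_i$ apart from one another.

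To obtain $R_i/2$ such points, consider the block of level $i-1$ containing $w_1$, and replace $w_1$ by a point from every second occupied block of level $i$ inside it. Now suppose that $R_{i+1}\ge4$. Then for each $j$ there is a $w_j'\in U$ with $\ell_{i+1}\le|w_j'-w_j|<\ell_i$. At least $b^2$ of the differences $w_j'-w_j$ have the same sign, say positive. Making these replacements one at a time moves $x$ through a distance at least $b^2\ell_{i+1}=\ell_{i-1}$, in steps shorter than $\ell_i$. So $S_d(U)$ meets $x+[t\ell_i,(t+1)\ell_i)$ for every $0\le t<b$, and the even values of $t$ give $b/2$ points as claimed.

Keeping every fifth point leaves at least $R_i'/10$ points which are $5\ell_i$ apart. Start from any $x\in S_d(U)$ and, for $i=1,\ldots,N$ in turn, move to one of these points. The moves after the $i$th have total length at most $\ell_i+\ell_{i+1}+\cdots\le2\ell_i$, so different sequences of choices end at different points. Therefore
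\[|S_d(U)|\ge\prod_{i=1}^N\frac{R_i'}{10}\ge10^{-N}b^{\gamma(g-1)}\prod_{i=1}^NR_i.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

We begin by showing that in a counterexample the dimension can be placed strictly between $0$ and $1$. It is important that the lower bound is the same for all rich sets.

\begin{lemma}\label{lem:lower}
If $A$ is rich then $\delta(A)\ge1/(2\kappa)$.
\end{lemma}

\begin{proof}
Let $M$ be large and take $P$ from Lemma \ref{lem:pattern}. Since $A_P$ is infinite and $\alpha$ is irrational, there are $n,n'\in A_P$ for which $\theta=\|(n-n')\alpha\|$ satisfies $0<p_M\theta<1/2$. For $0\le j\le M$ choose $k_j$ so that
\[\theta_j=p_jm_{k_j}\theta\in\Big[\frac1{2B},\frac12\Big).\]
Modulo one each $\theta_j$ is a difference of two points of $Y(A)$. Let $q=\lceil2BM^\kappa\rceil$. By Lemma \ref{lem:sep}, with $X=1/(2B\theta)$ and $\Lambda=B$, the numbers $\theta_j$ are at least $1/q$ apart.

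Each $\theta_j$ lies within $1/q$ of $(h-h')/q$ modulo one, for some $h,h'\in Y(A)[q]$, and one pair $(h,h')$ serves for at most three values of $j$. Hence $|Y(A)[q]|^2\ge M/3$, and the lemma follows on letting $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $A$ is rich and $Y(A)$ is not dense then there is a rich set $A_0\subseteq A$ with $\delta(A_0)<1$.
\end{lemma}

\begin{proof}
Let $I$ be an arc of length $\lambda>0$ which misses $Y(A)$, and choose $g\in\N$ with $2^g\lambda\ge4$. Take $P$ from Lemma \ref{lem:pattern} with $M=gt$, and write $Y=Y(A_P)$ and $q_i=p_{gi}$. By (\ref{eqn:pY}) each set $q_iY$ misses $I$.

Multiplication by $q_i$ maps an interval $[h/q_i,(h+1)/q_i)$ bijectively onto $\R/\Z$. If we divide this interval into $f=q_{i+1}/q_i\ge2^g$ equal parts, then at least $f\lambda-2\ge f\lambda/2$ of the parts are mapped into $I$, and these parts miss $Y$. By induction on $i$ we find, with $b=p_M$, that
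\[|Y[b]|\le(1-\lambda/2)^tb.\]
On the other hand $b\le C_A^{gt}$, so $Q(b)\ll t^s$. For large $t$ we therefore have $KQ(b)|Y[b]|<b$, and (\ref{eqn:onescale}) shows that $A_0=A_P$ has the required property.
\end{proof}

Next we prove the energy estimate. When computing its energy we regard $Y(A)[q]$ as a subset of $\Z/q\Z$.

\begin{lemma}\label{lem:energy}
Suppose that $A_0$ is rich and that $\delta(A_0)<1$. Then there are an integer $b\ge2$ and a number $\beta>0$ such that, for every rich $A\subseteq A_0$,
\[\En(Y(A)[q])\le q^{3\delta(A)-\beta}\]
whenever $q$ is a power of $b$ which is sufficiently large in terms of $A$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<\min\{1-\delta(A_0),1/(4\kappa)\}$. Put $F(b)=(2+2\log_2b)Q(b)$ and choose $b$ so large that
\[K|Y(A_0)[b]|\le b^{1-\gamma}\quad\text{and}\quad10F(b)\le b^{\gamma^2/4}.\]
Let $d=2b^2$ and $\beta=\gamma^2/(32c_0d)$.

Now let $A\subseteq A_0$ be rich and write $\delta=\delta(A)$, so that $\delta>2\gamma$ by Lemma \ref{lem:lower}. Let $q=b^N$ be large, let $V=Y(A)[q]$, and suppose that $\En(V)>q^{3\delta-\beta}$. Since $\En(V)\le|V|^3$ we have $|V|\ge q^{\delta-\beta}$. Since $|V|\le q^{\delta+\beta}$ for large $q$, we also have $\En(V)\ge q^{-4\beta}|V|^3$. Theorem \ref{thm:BSG} provides a set $W\subseteq V$ with
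\begin{equation}\label{eqn:small}
|W|\ge q^{\delta-5c_0\beta}\ge q^\gamma\quad\text{and}\quad|S_d(W)|\le dq^{\gamma^2/8}|W|.
\end{equation}
Here the sumset is taken in $\Z$, and the factor $d$ accounts for the passage from $\Z/q\Z$ to $\Z$.

Apply Lemma \ref{lem:decomp} to $A_0$. One of the resulting sets $Z$ satisfies $|W\cap Z[q]|\ge Q(b)^{-N}|W|$. By Lemma \ref{lem:tree}(i) there is a uniform set $U\subseteq W\cap Z[q]$ with $|U|\ge F(b)^{-N}|W|$, and by Lemma \ref{lem:decomp}(ii) its branching numbers are at most $b^{1-\gamma}$. If exactly $g$ of them are at least $4$ then
\[3^Nb^g\ge|U|\ge F(b)^{-N}b^{\gamma N}.\]
This gives $g\ge3\gamma N/4$, so that $g-1\ge\gamma N/2$ for large $N$. From Lemma \ref{lem:tree}(ii) we obtain
\[|S_d(W)|\ge(10F(b))^{-N}b^{\gamma^2N/2}|W|\ge q^{\gamma^2/4}|W|,\]
which contradicts (\ref{eqn:small}) when $q$ is large.
\end{proof}

The next lemma is the main step of the proof.

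\begin{lemma}\label{lem:drop}
Suppose that $A_0$ is rich and that $\delta(A_0)<1$. Then there is an $\epsilon>0$ such that every rich $A\subseteq A_0$ has a rich subset $A'$ with $\delta(A')\le\delta(A)-\epsilon$.
\end{lemma}

\begin{proof}
Take $b$ and $\beta$ from Lemma \ref{lem:energy} and let $\epsilon=\beta/(16\kappa)$. After replacing $b$ by one of its powers we may assume that $Q(b)\le b^\epsilon$.

Let $A\subseteq A_0$ be rich, and write $Y=Y(A)$ and $\delta=\delta(A)$. Let $M$ be large and take $P$ from Lemma \ref{lem:pattern}. We will show that $A'=A_P$ has the required property. Implied constants below may depend on $A$, $B$, $b$, and $\epsilon$, but not on $M$ or on any later choice.

Let $R$ be the least integer with $b^R\ge M^\kappa$, fix $i_0$ with $b^{i_0}\ge p_M$, and let $N=i_0+2Rt$ for some $t\in\N$. Apply Lemma \ref{lem:decomp} to $A_P$, and let $Z$ be one of the resulting sets, with multipliers $u_0,\ldots,u_N$. By (\ref{eqn:pY}) we have
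\begin{equation}\label{eqn:puZ}
p_ju_iZ\subseteq Y\quad\text{for all}\quad0\le j\le M,\ 0\le i\le N.
\end{equation}
For $i\le i'\le N$ let $\nu(i,i')$ be the largest number of intervals of level $i'$ which meet $Z$ and lie in a single interval of level $i$. Clearly $\nu(i,i'')\le\nu(i,i')\nu(i',i'')$. Since $Y(A_P)\subseteq Y$, Lemma \ref{lem:decomp}(ii) gives
\begin{equation}\label{eqn:trivial}
\nu(i,i')\ll b^{(i'-i)(\delta+\epsilon)}.
\end{equation}
We are going to improve on this around each level $i$ with $i_0+R\le i\le N-R$.

First we find two nearly equal multipliers of size about $b^i$. For each $j$ let $\sigma_j$ be the least of the numbers $p_ju_0,\ldots,p_ju_i$ which is at least $b^i$. Since $p_j\le b^i$, the $M+1$ numbers $\sigma_j$ all lie in $[b^i,Bb^{i+1}]$. By the pigeonhole principle and Lemma \ref{lem:sep}, two of them, $\sigma<\sigma'$, have a difference $\Delta=\sigma'-\sigma$ satisfying
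\[b^iM^{-\kappa}\le\Delta\le Bb^{i+1}/M.\]
Define the integer $r$ by $b^{i-r}\le\Delta<b^{i-r+1}$ and put $q=b^r$. Then $r\le R$ and $q\ge M/(Bb)$. In particular Lemma \ref{lem:energy} applies to $q$ once $M$ is large enough.

We claim that
\begin{equation}\label{eqn:gain}
\nu(i-r,i+r)\ll q^{2(\delta+\epsilon)-\beta/2}.
\end{equation}
Let $J$ be an interval of level $i-r$. Form a set $Z'$ by choosing one point of $Z$ from each interval of level $i+r$ in $J$ which meets $Z$. By (\ref{eqn:puZ}) each $z\in Z'$ determines a pair $h,h'\in Y[q]$ with
\[\sigma z\in\Big[\frac hq,\frac{h+1}q\Big)\quad\text{and}\quad\sigma'z\in\Big[\frac{h'}q,\frac{h'+1}q\Big)\pmod1,\]
and subtracting gives
\begin{equation}\label{eqn:diff}
\Big\|\Delta z-\frac{h'-h}q\Big\|\le\frac1q.
\end{equation}

Only boundedly many points $z$ give the same pair. To see this, note that $\Delta|J|<b$, so (\ref{eqn:diff}) confines $z$ to $O(1)$ intervals of length $2/(q\Delta)\le2b^{-i}$. Since $b^i\le\sigma\le Bb^{i+1}$, within each of these the value of $h$ confines $z$ to $O(1)$ intervals of length $1/(q\sigma)\le b^{-i-r}$. Each of the latter contains at most two points of $Z'$.

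Furthermore few differences $h'-h$ can occur. On an interval of level $i$ the quantity $\Delta z$ varies by less than $b/q$, so by (\ref{eqn:diff}) the points in such an interval produce $O(1)$ residues $h'-h$ modulo $q$. The set $T\subseteq\Z/q\Z$ of all residues that occur therefore satisfies
\[|T|\ll\nu(i-r,i)\ll q^{\delta+\epsilon}.\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:energy} we conclude that
\begin{align*}
|Z'|&\ll\#\{(h,h')\in Y[q]^2:h'-h\in T\}\\
&\le|T|^{1/2}\,\En(Y[q])^{1/2}\ll q^{(\delta+\epsilon)/2}\,q^{(3\delta-\beta)/2},
\end{align*}
which proves (\ref{eqn:gain}).

Now use (\ref{eqn:gain}) between levels $i-r$ and $i+r$, and (\ref{eqn:trivial}) on the rest of the range from $i-R$ to $i+R$. Since $q\gg M\gg b^{R/\kappa}$ we obtain
\[\nu(i-R,i+R)\ll b^{2R(\delta+\epsilon)}\,b^{-R\beta/(2\kappa)}=b^{2R(\delta-3\epsilon)}.\]
The implied constant does not depend on $M$, so we can fix $M$ so large that
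\[\nu(i-R,i+R)\le b^{2R(\delta-2\epsilon)}.\]
Applying this with $i=i_0+R,\,i_0+3R,\ldots,N-R$, and summing over the at most $b^{\epsilon N}$ sets $Z$, gives
\[|Y(A_P)[b^N]|\le b^{\epsilon N}\,b^{i_0}\,b^{(N-i_0)(\delta-2\epsilon)}.\]
Letting $t\to\infty$ we find that $\delta(A_P)\le\delta-\epsilon$.
\end{proof}

To finish the proof of Theorem \ref{thm:general}, suppose that $A$ is rich and that $Y(A)$ is not dense. Lemma \ref{lem:upper} provides a rich set $A_0$ with $\delta(A_0)<1$. By Lemma \ref{lem:drop} there are an $\epsilon>0$ and rich sets $A_0\supseteq A_1\supseteq A_2\supseteq\cdots$ with $\delta(A_j)\le1-j\epsilon$ for every $j$. This is impossible, and the theorem is proved.

\section{Proofs of Theorem \ref{thm:main} and the corollaries}\label{sec:deductions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ bound the ratios of both sequences, and choose $g\in\N$ so that $2^g$ exceeds every common quotient. For each $L$ the integers $t_j=n_{gj}$, $0\le j\le L$, satisfy the conditions of Theorem \ref{thm:general} with $C=B^g$. So that theorem applies with $A=\E$.
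\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inhom}]
Every $n=m_kn_l$ satisfies $n|n|_\D|n|_\E\le1$, so for multiplicatively independent sequences the result follows from Theorem \ref{thm:main}. Otherwise there are arbitrarily large integers $w$ which divide both some $m_k$ and some $n_l$. Then $n=m_kn_l/w\ge w$ is a multiple of both $m_k$ and $n_l$, and $n|n|_\D|n|_\E\le1/w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:average}]
Choose $B$ to exceed the ratios of $\D$ and the primes dividing the terms of $\E$. Apply Theorem \ref{thm:general} with $A=\E$ and $t_j=n_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Suppose first that there are infinitely many classes $[n_l]$, and let $B\ge a$ bound the ratios of $\E$. Consider the directed graph on these classes with edges $[n_l]\to[n_{l+1}]$. Fewer than $B$ edges leave each vertex, and every vertex can be reached from $[1]$. Hence for each $L$ there is a path of length $L$ which starts at $[1]$ and has distinct vertices. These vertices are the classes of $f_1\cdots f_j$, $0\le j\le L$, for some integers $2\le f_i\le B$. If $e$ is large then all of the numbers $t_j=a^ef_1\cdots f_j$ belong to $A=\{a^kn_l\}$, and no $t_j/t_i$ with $i<j$ is a power of $a$. Theorem \ref{thm:general}, with $\D=\{a^k\}$, now gives density.

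If there are only finitely many classes then $\{a^kn_l\}$ is contained in a finite union of sets $\{ca^k\}_{k\ge0}$ with $c\in\N$. For the irrational number $\alpha=\sum_ja^{-j!}$ the closure of $\{a^k\alpha\}$ in $\R/\Z$ is countable. The closure of $\{a^kn_l\alpha\}$ is then countable as well.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Coprimality alone does not imply density. Let $\D=\{2^k\}$, $\E=\{2^{2^l}-1\}$, and $\alpha=\sum_j2^{-j!}$. The closure $X$ of $\{2^k\alpha\}$ is compact and countable, and every point $m_kn_l\alpha$ lies in $X-X$.

It is also essential that the order of the ratios in one sequence does not depend on the position in the other. If $Y$ is the complement of a sufficiently short open arc around $1/2$, then for every $y\in Y$ at least one of $2y$ and $3y$, and at least one of $5y$ and $6y$, lies in $Y$. So no argument which uses only this weak form of invariance can prove Theorem \ref{thm:main}.

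Our results do not cover the whole range of \cite[Theorem 1]{HH}, where $\log n_l$ may grow like any power of $l$. In particular we do not know whether $\{2^k3^{l^2}\alpha\}$ is dense for every irrational $\alpha$. The obstacle is Lemma \ref{lem:pattern}, since no fixed quotient recurs infinitely often in $\{3^{l^2}\}$. The method also says nothing about the Mixed Littlewood Conjecture for a single sequence, where there are no two multipliers with ratio close to $1$.

Finally, Corollary \ref{cor:iff} shows that multiplicative independence is not necessary for density. It would be interesting to find the exact condition for two arbitrary sequences with bounded ratios.

\end{document}
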